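\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{thm}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\L{{\mathcal L}}

\title[Base points of multiplicity at most seven]
{Plane curves with base points of multiplicity at most seven: a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove, without a computer, Yang's theorem that the
Harbourne--Hirschowitz conjecture holds when all multiplicities are at
most $7$. Degenerating the plane to the normal bundle of a cubic turns
the problem into a game on sequences of at most eight integers. One
formula and a table of five lines settle the final positions.
\end{abstract}

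\maketitle

\section{Introduction}

Write $\L=\L_d(m_1,\ldots,m_r)$ for the system of complex plane curves
of degree $d$ with multiplicity at least $m_i$ at general points $p_i$,
using exponents for repeated multiplicities, and put
\[
 \chi(\L)=\binom{d+2}{2}-\sum_{i=1}^r\binom{m_i+1}{2}.
\]
Counting conditions gives $\dim\L\geq\max\{\chi(\L),0\}-1$, and $\L$ is
\emph{special} if the inequality is strict. A \emph{$(-1)$-curve} is a
smooth rational curve of self-intersection $-1$ on the blow-up of the
$p_i$, or the plane curve to which it maps. Harbourne, Gimigliano and
Hirschowitz~\cite{Ha,Gi,Hi} proposed that these curves explain all
special systems.

\begin{conjecture}[Harbourne--Hirschowitz]
A non-empty system $\L$ is special exactly when some $(-1)$-curve of
the plane occurs at least twice in its fixed part.
\end{conjecture}

Mignon~\cite{Mi} proved this for $m_i\leq4$. Yang~\cite{Ya} reached
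$m_i\leq7$ by bounding the degree with the degeneration of Ciliberto
and Miranda~\cite{CM}, testing about $10^8$ systems by computer, and
treating $42$ leftover systems separately. Dumnicki and
Jarnicki~\cite{DJ} reached $m_i\leq11$, again by computer, using the
reduction method of~\cite{Du}. Our aim is to prove Yang's theorem with
no machine computation and no enumeration of linear systems. We do not
recover the bound $11$.

We use two tools. The first is degeneration to the normal bundle of a
smooth cubic, which splits $\L$ into linear series on the cubic. The
differential Horace lemma of Alexander and Hirschowitz~\cite{AH} removes
all but at most eight of these. The second is a game played on the
degrees of the series that remain, in which each move sends one base
point into a fixed fiber. Its two types of move are versions of Yang's
slides and of Dumnicki's reductions.

The game usually ends with a few sections left over. We dispose of them
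by letting the cubic acquire a node while its line bundles degenerate
at prescribed real rates. This idea is taken from OpenAI's proof of
Nagata's conjecture~\cite{OA}, as explained by Tevelev~\cite{Te};
degenerations to ruled surfaces were used earlier by
Petrakiev~\cite{Pe}. Our contribution is to choose the rates
\emph{after} the game has been played, and to show that with at most
eight series some choice wastes no condition.

All of these degenerations are justified below. We assume only
Riemann--Roch, semicontinuity, quadratic transformations, and the
vanishing of $H^i(A+K)$, $i>0$, for a nef and big divisor $A$ on a
smooth projective surface.

\begin{theorem}[Yang]\label{th:main}
The Harbourne--Hirschowitz conjecture holds for $\L_d(m_1,\ldots,m_r)$
whenever every $m_i\leq7$.
\end{theorem}

\section{A game on short sequences}\label{sec:game}

\subsection{The rules}

Fix $1\leq h\leq7$. A \emph{position} is a sequence of integers
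$\rho=(\rho_0,\ldots,\rho_h)$, and its $k$th \emph{gap} is
$\rho_k-\rho_{k-1}$. It is \emph{sorted} if
$0\leq\rho_0\leq\cdots\leq\rho_h$. It is a \emph{hill} if it rises
weakly from $\rho_0\geq0$ and then falls, in steps of $0$ or $1$, to
$\rho_h<0$. The rising part may consist of $\rho_0$ alone.

We start from a sorted position and a list $Z$ of multiplicities
$1\leq z\leq h$, and write $\ell(Z)=\sum\binom{z+1}{2}$. Each $z$ is
used for one move.

\begin{description}
\item[Type A] From a sorted position, subtract
$\nu(z)=(0,\ldots,0,1,2,\ldots,z)$. If no entry becomes negative, sort
the result.

\item[Type B] A hill is determined by the intervals
$I_k=\{i:\rho_i\geq k\}$. Delete the last $y_k$ elements of each $I_k$,
where $y_k$ is the least $y\in\{0,\ldots,z\}$ with
\begin{equation}\label{eq:y}
 |I_{k+z-y}|>y.
\end{equation}
If there is no such $y$, delete all of $I_k$.
\end{description}

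In a hill, $I_{k-1}$ ends later than $I_k$ unless $I_k$ is empty or
everything. Hence, if $y_k$ exists, then \eqref{eq:y} holds for all
$y_k\leq y\leq z$. In particular $|I_k|>z$. Directly from \eqref{eq:y},
\begin{equation}\label{eq:drop}
 y_{k-1}\leq\max\{y_k-1,0\}.
\end{equation}
So the new intervals are nested and their ends have the same property.
For $k\leq0$ they contain $0$ unless they are empty. Thus a move of
type B gives a hill or a position with all entries negative. In the
latter case play stops.

Each move lowers the sum of the entries by $\binom{z+1}{2}$; for type B
this is shown in the proof of Lemma~\ref{le:move}.

Let $\theta_0<\cdots<\theta_h$ be an arithmetic progression of real
non-integers, except that we allow $\theta_0=0$ when $\rho_0=1$. Put
$u_i=\lceil\theta_i\rceil$. We say that $\theta$ \emph{balances} $\rho$
if
\begin{equation}\label{eq:bal}
 \#\{i:\rho_i+u_i>k\}\leq\#\{i:u_i>k\}\qquad\text{for all }k\in\Z.
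\end{equation}
This holds if $\rho+u$ is a permutation of $u$, and the inequalities
persist when entries of $\rho$ are lowered. The goal is to end in a
position that can be balanced.

\medskip\noindent
{\bf Example.} The system $\L_{22}(7^9,6,2)$, one of Yang's $42$, will
correspond to the position $(3,9,\ldots,45)$ with $Z=(7^6,6,2)$. Six
moves give $(3,\ldots,3)$, and the seventh gives the hill
$(3,3,2,1,0,-1,-2,-3)$. The last move, of type B, gives
$(2,2,1,1,0,-1,-2,-3)$, which is balanced in Table~\ref{tab}.
\medskip

Call a sorted position $\alpha$ with gaps $g_1,\ldots,g_h$ \emph{good}
if, for each $k\geq2$, the number $v=g_k-\min_{i<k}g_i$ satisfies
\begin{equation}\label{eq:good}
 v\leq1,\qquad\text{or else}\qquad
 v+k\leq h\ \text{ and }\ \alpha_0\geq h+v-4.
\end{equation}
The next two lemmas show that from a good position one can always move,
and that one wins if $\ell(Z)$ is at least the sum of the entries.

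\begin{lemma}\label{le:hill}
If play starts from a good position $\alpha$, the first position with a
negative entry is a hill. If all gaps of $\alpha$ are equal, then no
sorted position reached has a zero gap before a gap $\geq2$.
\end{lemma}

\begin{proof}
Let $\rho$ be a sorted position reached from $\alpha$. The sequence
$\rho-\nu(z)$ begins with $\rho_0\geq0$ and has all gaps $\geq-1$. If it
has a negative entry but is not a hill, it falls somewhere and later
rises. Then $\rho$ has a zero gap before a gap $\geq2$, say the $k$th.
It suffices to show that such a pair of gaps forces $v\geq2$ and
$\rho-\nu(z)\geq0$.

A sequence with gaps $\geq-1$ cannot fall past a value that it omits.
So if the $k$th gap is $\geq2$ after a move, the sorting did not mix the
first $k$ entries with the others. Moreover the $k$th gap was at least
as large before the move, and strictly larger if the move subtracted
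anything from the first $k$ entries. Put $g=\min_{i<k}g_i$. It follows
that at most $g_k-2=g+v-2$ of the moves leading to $\rho$ affected these
entries.

After fewer than $g$ such moves there is no zero gap among them, and
after $g$ moves they are still $\geq\alpha_0$. Hence $v\geq2$, and there
were at most $v-2$ further such moves. Any move lowers each of these
entries by at most $k-1$ and leaves one of them unchanged. Therefore the
first $k$ entries of $\rho-\nu(z)$ are at least
\[
 \alpha_0-(v-1)(k-1)\ \geq\ 1-(v-2)(k-3),
\]
and the others are at least
\[
 \rho_{k-1}+2-h\ \geq\ v-2-\max\{v-3,0\}(k-1),
\]
where we have used \eqref{eq:good}. Both bounds are non-negative, since
$v,k\geq2$ and $v+k\leq7$.
\end{proof}

\begin{lemma}\label{le:win}
Every hill with sum $\leq0$ can be balanced.
\end{lemma}

\begin{proof}
Repeatedly add $1$ to the first minimal entry until the sum is zero. The
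result is either zero, which any $\theta$ balances, or a hill. Discard
any initial zeros, since they contribute equally to both sides of
\eqref{eq:bal}. We are left with a positive block of some sum $S$, at
least one zero, and a negative block of sum $-S$. Each block takes every
value from $\pm1$ to its extreme value. One block has at most three
entries, so $S\leq6$.

Suppose $S\leq5$. Then all $|\rho_i|\leq2$, and each block has at least
$(S+1)/2$ entries, so the length of $\rho$ is $S+n$ with $n\geq2$. Put
$a=\lceil S/2\rceil\leq3$. As $a\geq S-2$, the first $a$ entries are
positive and include every $2$. The last $S-a$ are negative and include
every $-2$. The progression
\[
 \theta_i=\frac{4(i-a)+3}{4n+2}
\]
gives a sequence $u$ consisting of $a$ zeros, $n$ ones and $S-a$ twos.
The entries of $\rho+u$ lie in $\{0,1,2\}$, exactly $S-a$ of them equal
$2$, and their sum is that of $u$. So $\rho+u$ is a permutation of $u$.

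If $S=6$, one block has absolute values $\{1,2,3\}$, and the other has
$\{1,2,3\}$ or $\{1,1,2,2\}$. Table~\ref{tab} lists all such hills.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{l|c|l|l}
 \rho & c & u & \rho+u\\ \hline
 3,2,1,0,-1,-2,-3     & 11/2 & 0,0,1,1,2,2,3   & 3,2,2,1,1,0,0\\
 3,2,1,0,0,-1,-2,-3   & 9    & 0,0,1,1,1,2,2,3 & 3,2,2,1,1,1,0,0\\
 3,2,1,0,-1,-1,-2,-2  & 9    & 0,0,1,1,1,2,2,3 & 3,2,2,1,0,1,0,1\\
 2,2,1,1,0,-1,-2,-3   & 2    & 0,1,1,2,2,2,3,3 & 2,3,2,3,2,1,1,0\\
 1,2,2,1,0,-1,-2,-3   & 1/2  & 0,1,1,2,2,3,3,3 & 1,3,3,3,2,2,1,0
\end{array}
\]
\caption{The hills with $S=6$, balanced by $\theta_i=(5i-c)/12$.
In the last line $c=0$ gives the same $u$.}\label{tab}
\end{table}

\subsection{The algebra behind the game}

We say that $Z$ \emph{kills} a finite-dimensional space of functions of
two variables if no non-zero member has multiplicities at least $Z$ at
general points. This is an open condition: if $Z$ kills a limit of
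spaces of a fixed dimension, it kills the nearby spaces.

Fix $0<q<1$ and a complex arithmetic progression
$\theta_0,\ldots,\theta_h$. We consider functions
\[
 f(x,w)=\sum_{i=0}^h f_i(x)\,w^{h-i}=\sum_{i=0}^h \phi_i(x)\,(w-1)^{h-i},
 \qquad f_i(qx)=q^{\theta_i}f_i(x),
\]
with $f_i$ meromorphic on $\C^*$ and holomorphic off $q^\Z$. Thus $f_i$
is a meromorphic section of a line bundle of degree zero on the elliptic
curve $\C^*/q^\Z$, and every such bundle arises from some $\theta_i$.
Let $\Gamma(\rho)$ be the space of those $f$ with
$\operatorname{ord}_{x=1}\phi_i\geq-\rho_i$ for all $i$. If $\rho$ is
sorted, this is equivalent to
$\operatorname{ord}_{x=1}f_i\geq-\rho_i$ for all $i$.

We use twice the following consequence of the Vandermonde determinant.
\begin{equation}\label{eq:vdm}
\parbox{0.8\textwidth}{A non-zero linear combination of $N$ powers of
$w-1$ vanishes at $w=0$ to order less than $N$.}
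\end{equation}

\begin{lemma}\label{le:move}
Suppose a move with multiplicity $z$ takes $\rho$ to $\rho'$. If $Z$
kills $\Gamma(\rho')$, then $(z,Z)$ kills $\Gamma(\rho)$.
\end{lemma}

\begin{proof}
Let $R$ be the space of polynomials in $w$ of degree $\leq h$. For a
finite decreasing filtration $F$ of $R$, define $\Gamma(F)$ by asking
that the coefficient of $(x-1)^{-k}$ in $f$ lie in $F^k$ for all
$k\in\Z$. Let $F_c(\rho)^k$ be the span of the $(w-c)^{h-i}$ with
$\rho_i\geq k$. Then $\Gamma(\rho)=\Gamma(F)$ for $F=F_1(\rho)$. Having
multiplicity $z$ at $(x_1,c)$ is the same kind of condition at $x=x_1$,
for the filtration $F_c(-\nu(z))$.

Two filtrations have a common adapted basis. In such a basis, the $i$th
coordinate of $f$ is required to have order $\geq-a_i$ at $1$ and order
$\geq b_i$ at $x_1$, where $a$ and $b$ are permutations of $\rho$ and
$\nu(z)$. As $x_1\to1$, any limit has order $\geq b_i-a_i$ at $1$. It
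therefore lies in $\Gamma(G)$, where
\begin{equation}\label{eq:conv}
 G^k=\sum_{y=0}^z F^{k+z-y}\cap R_y,\qquad R_y=R\cap(w-c)^y\C[w].
\end{equation}
The weights $a_i-b_i$ of $G$ have sum $\sum\rho_i-\binom{z+1}{2}$. It
remains to show that $F_1(\rho')$ is a limit of the filtrations $G$ as
$c$ varies.

For type A we have $F=F_c(\rho)$ for all $c$, so $G=F_c(\rho-\nu(z))$.
If no sorting is required, take $c=1$. Otherwise let $c\to\infty$. By
\eqref{eq:vdm} applied in the variable $w/c$, the span of $N$ powers of
$w-c$ tends to the span of $1,\ldots,w^{N-1}$. This sorts the entries.

For type B take $c\neq1$. Then $F^k$ consists of a fixed power of $w-1$
times the polynomials of degree $<|I_k|$. So the $y$th summand of
\eqref{eq:conv} is non-zero exactly when \eqref{eq:y} holds, and it then
contains an element of order exactly $y$ at $c$. Hence
$G^k=F^k\cap R_{y_k}$, or $G^k=0$ if $y_k$ does not exist. Letting
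$c\to1$ removes from $F^k$ its $y_k$ lowest powers of $w-1$, as the move
prescribes.
\end{proof}

\begin{lemma}\label{le:node}
If $\theta$ balances $\rho$, then $\Gamma(\rho)=0$ for all small $q$.
\end{lemma}

\begin{proof}
Let $f\in\Gamma(\rho)$, and write $f_i=\sum a_kx^k$ on $q<|x|<1$. On
$1<|x|<1/q$ its coefficients are $a_kq^{k-\theta_i}$. The residue
theorem gives
\[
 a_k(1-q^{k-\theta_i})=\pi_i(k),\qquad
 \pi_i(k)=-\operatorname{Res}_{x=1}f_i(x)x^{-k-1},
\]
and $\pi_i$ is a polynomial in $k$ of degree $<\max\rho$. If
$\theta_i\notin\Z$, it follows that $f_i$ differs from the rational
function $\sum_{k\geq u_i}\pi_i(k)x^k$ by a Laurent series with
coefficients $O(|\pi_i(k)|\,q^{|k-\theta_i|})$. This rational function
has order $\geq u_i$ at $0$ and order $>-u_i$ at $\infty$. If
$\theta_0=0$ and $\rho_0=1$, then $f_0$ is an elliptic function with at
most one pole, hence a constant.

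Suppose there are non-zero $f$ for a sequence $q\to0$. Scale them so
that the $\pi_i$, together with this constant if present, form a unit
vector, and pass to a convergent subsequence. The limit is a non-zero
$f$ with rational coefficients, having poles only at $x=0,1,\infty$ and
satisfying the same conditions at $x=1$.

Each $\phi_i$ is a combination of $f_0,\ldots,f_i$, and $u$ is
non-decreasing, so $\phi_i$ has order $>-u_i$ at $\infty$. Counting
zeros and poles, a non-zero $\phi_i$ has order $<\rho_i+u_i$ at $0$.
This conclusion also holds when $\theta_0=0$, for then $\phi_0$ is
constant, $\rho_0+u_0=1$, and $u_i\geq1$ for $i\geq1$.

Let $x^kP(w)$ be the lowest term of $f$ at $x=0$. The bounds on the
$f_i$ show that $P$ vanishes at $w=0$ to order at least
$\#\{i:u_i>k\}$. The bounds on the $\phi_i$ show that $P$ involves at
most $\#\{i:\rho_i+u_i>k\}$ powers of $w-1$. By \eqref{eq:bal}, this
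contradicts \eqref{eq:vdm}.
\end{proof}

Lemmas~\ref{le:hill}--\ref{le:node} combine to give the following.

\begin{corollary}\label{co:game}
If $\alpha$ is good, all multiplicities in $Z$ are $\leq h$, and
$\sum\alpha_i\leq\ell(Z)$, then $Z$ kills $\Gamma(\alpha)$ for some $q$
and $\theta$.
\end{corollary}

\section{Degenerating $\P^2$ along a cubic}\label{sec:cubic}

\subsection{From a linear system to a position}

Write $\L=\L_d(m_1,m_2,m_3,Z)$, with all multiplicities $\leq7$. Let $X$
be the blow-up of three non-collinear points $p_1,p_2,p_3$ of a smooth
cubic, and let $C\in|-K_X|$ be its proper transform. With the usual
classes $H$ and $E_i$, put
\[
 A_j=dH-m_1E_1-m_2E_2-m_3E_3-jC\qquad(j\geq0).
\]
We call the image $V_j$ of $H^0(A_j)$ in $H^0(A_j|_C)$ the $j$th
\emph{row}.

Take local coordinates $(x,w)$ with $C=\{w=0\}$. If a section $s$ of
$A_0$ vanishes to order $j$ along $C$, then
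$\varepsilon^{-j}s(x,\varepsilon w)$ tends to an element of $V_jw^j$ as
$\varepsilon\to0$. So $H^0(A_0)$ degenerates to $\bigoplus V_jw^j$, and
\emph{$\L$ is empty if $Z$ kills $\bigoplus V_jw^j$.}

Given $h$, set $\delta_j=\dim V_j$ for $j>h$ and $\delta_j=A_j\cdot C$
for $j\leq h$. These numbers do not depend on the cubic or on the $p_i$.
Since $\chi(A_j)-\chi(A_{j+1})=A_j\cdot C$,
\begin{equation}\label{eq:sum}
 \sum_j\delta_j-\ell(Z)=\chi(\L)+h^0(A_h+K_X)-\chi(A_h+K_X).
\end{equation}
We remove the rows above $h$ with the following form of the
differential Horace lemma~\cite{AH}.

\begin{lemma}\label{le:horace}
Let $W_0,\ldots,W_t$ be finite-dimensional spaces of holomorphic
functions on a disc, with $W_t\neq0$, and let $x_1$ be general. Let
$z\leq t+1$ and $c=\min\{z,\dim W_t\}$. Suppose $\sum f_jw^j$ is a limit,
as $w_1\to\infty$, of members of $\bigoplus W_jw^j$ with multiplicity
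$z$ at $(x_1,w_1)$. Then $f_t,f_{t-1},\ldots,f_{t-z+1}$ vanish at $x_1$
to orders at least
\[
 c;\quad z,\ z-1,\ \ldots,\ c+1,\ c-1,\ \ldots,\ 1.
\]
\end{lemma}

\begin{proof}
For members of the converging family put
$T_{j,a}=f_j^{(a)}(x_1)w_1^j$. The conditions are $\sum_jj^bT_{j,a}=0$
for $a+b<z$. For fixed $a$ these Vandermonde equations express any $z-a$
of the $T_{j,a}$ in terms of the rest. For $a<c$ we get
\[
 T_{j,a}=O(|w_1|^{t-z+a})\qquad(t-z+a<j\leq t).
\]
If $c<z$, the derivatives of order $<c$ at the general point $x_1$ are
coordinates on $W_t$, so $T_{t,a}=O(|w_1|^{t-z+c-1})$ for every $a$. For
$c\leq a<z$ we then get
\[
 T_{j,a}=O(|w_1|^{t-z+a-1})\qquad(t-z+a\leq j<t).
\]
In both ranges $f_j^{(a)}(x_1)\to0$, which is the assertion.
\end{proof}

Call the point \emph{whole} if $c=z$, and otherwise \emph{sliced} with
\emph{jump} $J=z-c$. Apply the lemma to points of $Z$, one at a time,
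until the top row is zero. Then pass to the next row, and stop when row
$h$ is on top. Let $n_j$ be $\delta_j$ minus the total order of
vanishing imposed so far on row $j$. For $j>h$ it is the dimension of
what is left of that row, provided $n_j\geq0$, because the points $x_1$
are general.

Suppose row $t$ is cleared by $b$ whole points and a point of jump $J$,
where $J=0$ if none is sliced. Comparing the orders imposed on rows $t$
and $t-1$ gives
\begin{equation}\label{eq:next}
 n_{t-1}\geq\delta_{t-1}-\delta_t+a+b-J,
\end{equation}
where $a$ counts the points used for higher rows that impose a condition
on row $t$.

We say that the clearing \emph{succeeds} if $n_j\geq0$ whenever row $j$
comes to the top, and $Z$ does not run out. The second requirement is
automatic if $\delta_0\geq\delta_1\geq\cdots$ and
$\sum\delta_j\leq\ell(Z)$. Indeed, if $Z$ ran out with $n_t>0$ on top,
we would have $n_j\geq n_t$ for all $j<t$, although
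$\sum n_j=\sum\delta_j-\ell(Z)\leq0$.

A successful clearing leaves a list $Z'$ and a sorted position
$\alpha=(n_h,\ldots,n_0)$ with
$\sum\alpha_i-\ell(Z')=\sum\delta_j-\ell(Z)$. As $C^2=6$, its gaps are
\begin{equation}\label{eq:gaps}
 g_k=6+a_k+v_k.
\end{equation}
Here $a_k$ counts the used points that impose a condition on row
$h-k+1$, so $a_1\geq a_2\geq\cdots$. The number $v_k$ counts the
$i\geq0$ for which row $h+1+i$ was cleared with jump $k+i$.

\begin{proposition}\label{pr:transfer}
Suppose the clearing succeeds and $Z'$ kills $\Gamma(\alpha)$ for some
$q$ and $\theta$. If $m_1=m_2=m_3=d/3$, suppose also that $h=d/3$ and
$\theta_0=0$. Then $\L$ is empty.
\end{proposition}

\begin{proof}
Take $C=\C^*/q^\Z$, with origin $o$, and move to $o$ all the points
$x_1$ used in the clearing. What is left of row $h-i$ specializes into
$H^0(P\otimes Q^i(\alpha_io))$, where $P=A_h|_C(-\delta_ho)$ and
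$Q=\mathcal O_C(C)(-6o)$ have degree zero. A change of local frames
multiplies $f$ and $w$ by units in $x$ and preserves multiplicities. The
sum of these spaces is therefore $\Gamma(\alpha)$, for the progression
$\theta$ corresponding to $(P,Q)$.

By semicontinuity, $Z'$ kills it for a non-empty open set of pairs
$(P,Q)$. We are free to choose the embedding $H|_C$ and the points
$p_i$. They determine $(P,Q)$ through the integer matrix
\[
 \begin{pmatrix} d-3h&h-m_1&h-m_2&h-m_3\\ 3&-1&-1&-1\end{pmatrix}.
\]
This has rank two unless $m_1=m_2=m_3=d/3$, so a general choice gives a
general pair. In the exceptional case $P$ is trivial and $Q$ is general,
and we apply semicontinuity to $Q$ alone.
\end{proof}

\subsection{Clearing the rows in any degree}

\begin{lemma}\label{le:clear}
Suppose $m_1\geq m_2\geq m_3=h$, $d\geq m_1+m_2+m_3$, all multiplicities
in $Z$ are $\leq h$, and $\sum\delta_j\leq\ell(Z)$. Then the clearing
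succeeds and $\alpha$ is good.
\end{lemma}

\begin{proof}
Sections of $A_j$ are plane curves of degree $d-3j$ with multiplicities
$\max\{m_i-j,0\}$. For $t>h$, the cubics through $p_1$ and $p_2$
multiply $V_t$ into $V_{t-1}$, and they cut a space of dimension $7$ on
$C$. If $V_t\neq0$, counting orders of vanishing at a point of $C$ gives
$\delta_{t-1}\geq\delta_t+6$. Every jump is at most $h-1\leq6$, so the
clearing succeeds by \eqref{eq:next}.

By \eqref{eq:gaps}, the number $v$ in \eqref{eq:good} is at most $v_k$,
and the bound on jumps gives $v_k+k\leq h$. Suppose $v_k\geq2$. Then
$V_{h+2}\neq0$, so $\delta_{h+1}>1$, and $\delta_{h+1}$ is at most the
degree of the series that the corresponding plane curves cut on $C$.
Thus
\[
 \delta_h-\delta_{h+1}\geq9-\#\{i:m_i>h\}\geq2h-5,
\]
since the middle term is at least $7$, and is $9$ when $h=7$.

Now use \eqref{eq:next} with $t=h+1$. If the last row cleared
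contributes to $v_k$, then $a\geq v_k-1$ and $J=k\leq h-2$. Otherwise
$a\geq v_k$ and $J\leq h-1$. In both cases $\alpha_0\geq h+v_k-4$.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}

Allow zero multiplicities, so that $r\geq3$. Call $\L$ \emph{standard}
if $m_1\geq\cdots\geq m_r\geq0$ and $d\geq m_1+m_2+m_3$. We will show
that standard systems with $m_1\leq7$ are non-special.

The passage from this statement to the theorem is classical
(see~\cite{Ha,Gi}), and we recall it. Work on the blow-up at very
general points, counting the $E_i$ among the $(-1)$-curves. Let $L$ be
an effective class and $B$ a $(-1)$-curve. Since
$\chi(L-B)=\chi(L)-L\cdot B-1$, the inequality $L\cdot B\leq-2$ implies
both that $2B$ is fixed and that $h^1(L)>0$. Distinct fixed
$(-1)$-curves $B,B'$ are disjoint, because $\chi(B+B')=1+B\cdot B'$.

We claim that $h^1(L)=0$ if all $m_i\leq7$ and $L\cdot B\geq-1$ for
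every $B$. Replacing a multiplicity $-1$ by $0$ changes neither $h^0$
nor $\chi$, and it preserves the hypothesis by the disjointness just
noted. If the resulting class is not standard after reordering, a
quadratic transformation lowers $d$ and the three largest
multiplicities. The claim follows by induction on $d$.

Hence a special system has a multiple fixed $(-1)$-curve. Conversely,
suppose that $2B$ is fixed in a non-empty, non-special $L$, where $B$ is
a $(-1)$-curve of the plane. Then $L$ has degree $\geq-1$ on all
$(-1)$-curves, so $L-2B$ has the same $h^0$ and smaller $\chi$. By the
claim, some $(-1)$-curve $B'$ has $(L-2B)\cdot B'\leq-2$. Then $B'$ is
fixed and $B\cdot B'>0$, a contradiction.

Now let $\L$ be standard and put $m=m_3$. If $m\leq1$, then $\L$ is
non-special: the first two points impose independent conditions on
monomials, and the others are general simple points. So let $m\geq2$.
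After adding simple points we may assume $\chi(\L)\leq0$, and we must
show that $\L$ is empty. Three simple points specialize to a double
point, so we may assume that there are at most two simple points.

The class
\[
 A_m=(d-m_1-m_2-m)H+(m_1-m_2)(H-E_1)+(m_2-m)(2H-E_1-E_2)
\]
is nef. If it is big, then $h^0(A_m+K_X)=\chi(A_m+K_X)$. If
$A_m=H-E_1$, both numbers are zero. In these cases take $h=m$. Then $\L$
is empty by \eqref{eq:sum}, Lemma~\ref{le:clear},
Corollary~\ref{co:game} and Proposition~\ref{pr:transfer}.

There remain the cases $A_m=\beta(H-E_1)$ with $\beta\geq2$ or
$\beta=0$. The last two lemmas treat these, under the same assumptions
on $\L$.

\begin{lemma}
If $A_m=\beta(H-E_1)$ with $\beta\geq2$, then $\L$ is empty.
\end{lemma}

\begin{proof}
Take $h=m-1$. Then $A_h$ is ample, so $\sum\delta_j\leq\ell(Z)$. Only
row $m$ must be cleared, with $\delta_m=\beta+1$ and
$\delta_{m-1}=2\beta+6$. By \eqref{eq:next} any clearing succeeds, and
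$\alpha_0\geq\beta+5+b-J$.

If possible, use one point with $\beta<z\leq2\beta$, or use only points
with $z\leq\beta$. Then $J<\beta$, so $\alpha_0\geq6+b$. If neither is
possible, some $z$ satisfies $2\beta<z\leq m\leq7-\beta$. Then $\L$ is
$\L_{17}(7,5^s)$ with further points of total multiplicity at most $2$,
and $\chi(\L)\leq0$ forces $s\geq10$. In this case use one $5$-fold
point, so that $b=0$.

Let $k$ be the number of $m$-fold points in $Z'$; in the last case
$k=s-3\geq7$. In every case, $k>\alpha_0$ implies $k\geq7+b$, and then
\eqref{eq:gaps} gives
\[
 \alpha_i\leq\alpha_0+(7+b)i+1\leq k(i+1).
\]
Placing the $k$ points on $w=0$ imposes $k(i+1)$ zeros on $f_i$, which
kills $\Gamma(\alpha)$.

Suppose instead that $k\leq\alpha_0$. A function of degree $\leq h$ in
$w$ vanishes on the fiber through any of its $(h+1)$-fold points. Divide
by a meromorphic section of a degree-zero bundle with simple zeros at
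these $k$ fibers and a $k$-fold pole at $o$. This shifts $\theta$ by a
constant, replaces the $k$ multiplicities by $h$, and replaces $\alpha$
by $\alpha-(k,\ldots,k)$. The new position is good, since at most one
point was sliced, so Corollary~\ref{co:game} applies. In both cases
Proposition~\ref{pr:transfer} finishes the proof.
\end{proof}

\begin{lemma}
If $A_m=0$, then $\L$ is empty.
\end{lemma}

\begin{proof}
Take $h=m=d/3$. There are no rows to clear. If some point has
multiplicity $h-1$, use it as $p_3$. Then $A_h=E_3$ and
$\alpha=(1,7,\ldots,6h+1)$, and $h^0(E_3+K_X)=\chi(E_3+K_X)=0$. So
Corollary~\ref{co:game} and Proposition~\ref{pr:transfer} apply.

Otherwise $\alpha=(0,6,\ldots,6h)$, and we need $\theta_0=0$. Play the
$h$-fold points first, then the simple points, then the rest in
decreasing order. By Lemma~\ref{le:hill} and \eqref{eq:sum}, the final
position $\rho$ is either negative or a hill with $\rho_0=0$ and sum
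$\chi(\L)-1<0$. By Lemmas~\ref{le:move} and~\ref{le:node}, it suffices
to balance $(1,\rho_1,\ldots,\rho_h)$ by a progression $\theta_i=is$.

Suppose $\max\rho\leq1$, with $a$ entries equal to $1$ and $b$ negative
entries. Then $b\geq a$: this follows from $h\leq7$ if $b\geq3$, and
from $a<\binom{b+1}{2}$ if $b\leq2$. Take $s=1/(h-a+\frac12)$, so that
$u$ consists of one zero, $h-a$ ones and $a$ twos. The twos are added to
negative entries. The resulting sequence thus has $a$ twos and nothing
larger. It also has an entry $\leq0$, since $b>a$ or $\rho_h\leq-2$.
This proves \eqref{eq:bal}.

Suppose $\max\rho\geq2$. Then $\rho$ contains $0,2,1,0$ in this order,
followed by at least three negative entries. So $h\geq6$, and
$\max\rho=2$ because the sum is negative. We claim that, entry by entry,
\begin{equation}\label{eq:last}
 \rho\leq(0,2,2,1,0,-1,-2,-3).
\end{equation}
The last line of Table~\ref{tab}, with $c=0$, then completes the proof.
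If $2$ occurs twice, equality is forced in \eqref{eq:last}. So let $2$
occur only as $\rho_i$.

Let $n$ be the number of $h$-fold points of $\L$. Then $3\leq n\leq8$,
since otherwise six moves would have given the zero position. As
$\chi(\L)\leq0$, the other points impose at least
$(9-n)\binom{h+1}{2}+1$ conditions. They are therefore not all simple,
and the last move has $2\leq z\leq h-2$.

If that move were of type B, we would have $y_2=|I_2|-1\geq z\geq2$, and
so $y_0\leq y_2-2$ by \eqref{eq:drop}. Since $I_0$ ends at least two
places after $I_2$, four non-negative entries would follow $\rho_i$.
This needs nine entries in all.

So the last move is of type A. The fall after $\rho_i$ requires
$i\geq h-z\geq2$, while $i+5\leq h\leq7$. Hence $i=2$, $h=7$ and $z=5$.
The move left the first three entries unchanged, so $\rho_1=1$ by
Lemma~\ref{le:hill}. Now \eqref{eq:last} holds unless
$\rho=(0,1,2,1,0,-1,-2,-2)$. In that case $\chi(\L)=0$ and all
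multiplicities are $7$, $5$ or $1$. The number of simple points is then
congruent to $28(9-n)+1$ modulo $15$. For $n=3,\ldots,8$ these residues
are $4,6,8,10,12,14$, but there are at most two simple points.
\end{proof}

Every standard system with multiplicities at most $7$ is therefore
non-special, and Theorem~\ref{th:main} follows.

\end{document}
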